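# Fermion-loop electroweak and mixed QCD–electroweak corrections to the top-quark width at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the electroweak corrections to the inclusive top-quark width that contain the maximal number of closed fermion loops. The result covers the relative orders $\alpha^k$ and $\alpha^k\alpha_s$ for every $k$, is exact in $m_W/m_t$, and sums to a convergent series. The complete fermionic $\mathcal O(\alpha\alpha_s)$ correction and the two-fermion-loop $\mathcal O(\alpha^2)$ correction are given in terms of harmonic polylogarithms. Present predictions approximate these terms by a Breit–Wigner convolution times an electroweak $K$ factor. The exact terms raise the N$^3$LO width from 1.3148 GeV to 1.3153 GeV. They also reduce the ambiguity in combining QCD and electroweak corrections from 3.2 MeV to 1.7 MeV. The purely bosonic mixed correction remains unknown.

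## Introduction

The top quark decays before it can hadronize, so its width $\Gamma_t$ is calculable in perturbation theory and tests the $tbW$ coupling directly. CMS has determined $\Gamma_t$ to about 10% [1]. Threshold scans at a future $e^+e^-$ collider are expected to reach 20–30 MeV [2], which calls for predictions accurate to a few MeV.

The QCD corrections are well advanced. The NLO term has long been known [3], and the NNLO term was first obtained through expansions [4] and numerically [5]. Chen, Li, Wang and Wang [6] derived it analytically, included an off-shell $W$ boson, and found $\Gamma_t=1.331$ GeV. The N$^3$LO term has since been calculated analytically at leading color [7] and numerically in full color [8,9]. Bottom-mass effects are known at NNLO [8,10]. The prediction of Ref. [8] is $\Gamma_t=1.3148^{+0.003}_{-0.005}$ GeV.

The electroweak (EW) corrections are known only at NLO [11], also for the three-body decay [12]. Reference [6] lists the NNLO EW and the mixed QCD–EW terms as uncalculated, and we know of no later calculation. The $W$ width is usually included by a Breit–Wigner convolution [3,13]. The EW correction is then either multiplied with the QCD result or added to it. These two options differ by 3.2 MeV [8], which is comparable to the QCD scale uncertainty.

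In this paper we calculate the leading fermionic part of the missing terms. This is the contribution of relative order $\alpha^k$ or $\alpha^k\alpha_s$ with $k$ closed fermion loops coupled to EW bosons. It is gauge invariant because it carries the highest power of the number of generations. The same class has been studied for $W$ and $Z$ production [14] and for precision observables [15]. We use the Dyson summation of the fermion-loop scheme [16] and a contour deformation familiar from $\tau$ decay [17].

## Calculation methods

We work with on-shell masses and $G_F$ as inputs. All fermions except the top quark are massless, and $|V_{tb}|=1$. We write

$$
w=\frac{m_W^2}{m_t^2},\qquad a=\frac{\alpha_s}{\pi},\qquad \kappa=\frac{G_Fm_W^2}{6\sqrt2\,\pi^2},\qquad \Gamma_0=\frac{G_Fm_t^3}{8\sqrt2\,\pi}.
$$

For a stable $W$ boson the width is $\Gamma_0X(w)$ with $X=X_0+aX_1+\dots$, where [3,6]

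$$
\begin{aligned}
X_0(x)&=(1-x)^2(1+2x),\\
X_1(x)&=C_F\Big[X_0B-\tfrac12(1-x)^2(5+4x)\ln(1-x)+x(2x^2+x-1)\ln x\\
&\qquad\quad+\tfrac14(6x^3-15x^2+4x+5)\Big].
\end{aligned}\tag{1}
$$

Here $B=-U-\pi^2/3$ and $U(x)=2\,\mathrm{Li}_2(x)+\ln x\ln(1-x)$.

The width is the absorptive part of the on-shell top-quark self-energy. Consider first a diagram without gluons at relative order $\alpha^k$, with tadpoles removed by their counterterm. It has $k+1$ loops. If $k$ of them are closed fermion loops, shrinking these to points leaves a one-loop graph. The diagram therefore consists of the open quark line and one boson line with $k$ self-energy insertions.

If the boson is neutral, every cut contains a top quark. There is then no absorptive part at $p^2=m_t^2$, and the real part is absorbed into $m_t$. An EW correction to the residue of the top propagator costs one power of $\alpha$ without a fermion loop, so it lies outside our class. Only the charged chain remains.

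A single gluon cannot connect two different quark lines, because the color trace of a closed loop vanishes. It corrects either the open line or one loop of the chain. Gluon exchange between different lines starts at $\mathcal O(\alpha\alpha_s^2)$, where it is suppressed by $1/N_c^2$. We omit it, which does not affect the results through $\mathcal O(\alpha_s)$.

In the unitary gauge the summed chain, including the couplings at its ends, is proportional to

$$
G_F\Big[\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)F(y)+\frac{q^\mu q^\nu}{q^2}F_L(y)\Big],\qquad y=\frac{q^2}{m_W^2}.\tag{2}
$$

Vertex and box corrections to muon decay have fewer fermion loops, so the definition of $G_F$ gives $F(0)=1$. The currents of massless doublets are conserved. Hence $F_L$ is corrected only by the $t\bar b$ loop and is real for $q^2<m_t^2$.

A cut through the chain thus yields the transverse projector times $\mathrm{Im}\,F$, contracted with the QCD hadronic tensor. A stable boson of squared mass $s$ has $\mathrm{Im}\,F=\pi s\,\delta(q^2-s)$ and gives the width $\Gamma_0X(s/m_t^2)$. By linearity, the width including all leading fermionic corrections is

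$$
\Gamma_f=\Gamma_0\int_0^{1/w}\frac{dy}{y}\,\frac{\mathrm{Im}\,F(y+i0)}{\pi}\,X(wy).\tag{3}
$$

Apart from the gluon exchange just mentioned, Eq. (3) holds to all orders in $\alpha_s$.

The inverse $1/F$ is linear in the transverse $W$ self-energy. Through $\mathcal O(\alpha_s)$ its imaginary part is

$$
\mathrm{Im}\frac1F=-\pi\kappa y\big[n+N_c\,\rho(m_t^2/q^2)\,\Theta(q^2-m_t^2)\big],\qquad n=9+6a .
$$

The number $n$ counts three lepton doublets and two light quark doublets, the latter with the factor $N_c(1+3C_Fa/4)$. The $t\bar b$ spectral function $\rho=\rho_0+a\rho_1$ is taken from Eq. (9) of Ref. [18]:

$$
\begin{aligned}
\rho_0(\xi)&=\tfrac12(1-\xi)^2(2+\xi),\\
\rho_1(\xi)&=\frac{C_F}{2}\Big[2\rho_0U(\xi)-\tfrac12(1-\xi)^2(4+5\xi)\ln(1-\xi)-\tfrac{\xi}{2}(5+4\xi-5\xi^2)\ln\xi\\
&\qquad\quad+\tfrac14(6-15\xi+4\xi^2+5\xi^3)\Big].
\end{aligned}\tag{4}
$$

Since $1/F$ grows like $y$ up to logarithms, its imaginary part fixes it up to two constants. These follow from $F(0)=1$ and from the on-shell condition $\mathrm{Re}\,F^{-1}(1)=0$. Therefore

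$$
\begin{gathered}
\frac1{F(y)}=1-y+y\,G(wy),\qquad G(x)=\kappa n\ln\Big(-\frac xw\Big)-\kappa N_c\big[\Pi(x)-\Pi(w)\big],\\
\Pi(x)=\int_0^1d\xi\,\frac{x\,\rho(\xi)}{1-x\xi}.
\end{gathered}\tag{5}
$$

The expansion in $\kappa$ reads $F=\sum_kF_k$ with $F_k=-(yG)^k/(y-1)^{k+1}$. It fails near the resonance, but its integral in Eq. (3) converges, as we now show.

Set $a=0$ first. For $\mathrm{Im}\,y>0$, both $1/y$ and $G$ have negative imaginary parts, because $\rho_0\ge0$. So $1/(yF)=1/y-1+G$ has no zero, and $F$ is analytic there. The functions $X_0$ and $X_1$ are analytic in the upper half of the unit disc and continuous on its boundary. We may also replace $F$ by $F-1$ in Eq. (3), which removes the pole at $y=0$. Cauchy's theorem then gives

$$
\Gamma_f=\frac{\Gamma_0}{\pi}\,\mathrm{Im}\int_{\mathcal C}\frac{dy}{y}\,[F(y)-1]\,X(wy).\tag{6}
$$

The contour $\mathcal C$ runs from $0$ to $-1/w$ just above the negative axis, and then along the upper semicircle to $1/w$.

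Three bounds hold on $\mathcal C$:

- The Taylor coefficients of $\Pi$ are positive, so $|\Pi(x)|\le\Pi(1)=7/12$.
- On the semicircle, $|y/(1-y)|\le1/(1-w)$ and $|\ln(-y)|\le(\pi^2+\ln^2w)^{1/2}$.
- On the straight part, $|y/(1-y)|\le1$ and $|y\ln(-y)/(1-y)|\le\max(1/e,|\ln w|)$.

Together they give

$$
\left|\frac{yG}{1-y}\right|\le\theta\equiv\frac{\kappa}{1-w}\Big[9\sqrt{\pi^2+\ln^2w}+\frac72\Big].\tag{7}
$$

For physical masses $\theta=0.040$. The series therefore converges geometrically on $\mathcal C$ and can be integrated term by term. The $\mathcal O(a)$ series converges as well, since $\partial_aF=-yF^2\partial_aG$ and its $k$th term is bounded by a constant times $k\theta^{k-1}$.

For each term we return the contour to the real axis and set $x=wy$. We use

$$
\frac1{(x-z+i0)^{k+1}}=\frac{\partial_z^k}{k!}\Big[\mathrm{PV}\frac1{x-z}-i\pi\delta(x-z)\Big],\qquad P[f](z)\equiv\mathrm{PV}\!\int_0^1\frac{f(x)\,dx}{x-z}.
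$$

This gives $\Gamma_f=\Gamma_0X(w)+\sum_{k\ge1}\Gamma^{(k)}$ with

$$
\Gamma^{(k)}=\Gamma_0\,\frac{w}{k!}\,\partial_z^k\Big\{z^{k-1}X(z)\,\mathrm{Re}\,G^k(z)-\frac1\pi P\big[x^{k-1}X\,\mathrm{Im}\,G^k\big](z)\Big\}\Big|_{z=w}.\tag{8}
$$

In this formula $\ln(-x/w)=\ln(x/w)-i\pi$, and the $w$ inside $G$ is held fixed when differentiating. Below, primes on $P$ denote derivatives at $z=w$.

## Analytical and Numerical Results

Let $J=w\Pi'(w)=J_0+aJ_1$. The first two orders of Eq. (8) are

$$
\begin{aligned}
\Gamma^{(1)}&=\kappa\,\Gamma_0\big\{nD_1[X]-N_cJX\big\},\\
\Gamma^{(2)}&=\kappa^2\Gamma_0\big\{n^2D_2[X]-2nN_c(JX+Q[X])+N_c^2J^2X\big\},
\end{aligned}\tag{9}
$$

where

$$
\begin{aligned}
D_1[X]&=X+wP'[X],\\
D_2[X]&=X-\tfrac{\pi^2}{2}w\,(wX)''+wP''[xX\ln x]-w\ln w\,P''[xX],\\
Q[X]&=\tfrac w2\big\{P''[xX\Pi]-\Pi(w)P''[xX]\big\}.
\end{aligned}\tag{10}
$$

The $\mathcal O(a)$ part of $\Gamma^{(1)}$ is the complete fermionic mixed correction,

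$$
\boxed{\ \Gamma_f^{\alpha\alpha_s}=\kappa a\,\Gamma_0\big\{9D_1[X_1]+6D_1[X_0]-3J_0X_1-3J_1X_0\big\}.\ }\tag{11}
$$

We express its ingredients through harmonic polylogarithms $H_{\vec m}\equiv H_{\vec m}(w)$ [19], with $H_0=\ln w$ and $H_1=-\ln(1-w)$. The integrations are carried out in the Appendix. The light fermions give

$$
\begin{aligned}
D_1[X_0]={}&-3w+3w^2+2w^3+6w^2(1-w)(H_0+H_1),\\
D_1[X_1]={}&X_1(w)+C_F\Big\{-6w^2(1-w)P[B]+(1+3w-4w^3)(H_{1,1}+H_{1,0})\\
&-w^2(3+4w)(H_{0,0}+H_{0,1})-\tfrac w2(5-14w+9w^2)(H_0+H_1)\\
&+\pi^2\big(\tfrac13+w-2w^2+2w^3\big)-\tfrac54-\tfrac{29}{4}w+\tfrac92w^2\Big\},\\
P[B]={}&H_{0,1,1}+H_{0,1,0}-H_{1,0,0}-H_{1,0,1}+\tfrac{\pi^2}{3}H_0+\tfrac{5\pi^2}{6}H_1-3\zeta_3 .
\end{aligned}\tag{12}
$$

The $t\bar b$ loop gives

$$
\begin{aligned}
J_0={}&-\frac{3(1-w^2)}{2w^3}H_1+\frac{3}{2w^2}+\frac{3}{4w}-1,\\
J_1={}&\frac{C_F}{2}\Big\{\frac{3(1-w^2)}{w^3}(H_{0,1,1}-H_{1,0,1})+\frac{\pi^2}{3}J_0+\Big(\frac3{w^2}-2\Big)H_{0,1}\\
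&-\frac{(1-w)(17+5w-4w^2)}{2w^3}H_{1,1}-\frac{(1-w)(15+17w)}{4w^3}H_1+\frac{15}{4w^2}+\frac{35}{8w}-\frac32\Big\}.
\end{aligned}\tag{13}
$$

The two-fermion-loop NNLO EW correction is $\Gamma^{(2)}$ at $a=0$. It requires

$$
\begin{aligned}
D_2[X_0]={}&w^2(3-4w)\big[\pi^2-6(H_{0,0}+H_{1,0})\big]+w(6-9w-14w^2)H_0\\
&-(1-15w^2+14w^3)H_1+4w-13w^2+2w^3,
\end{aligned}\tag{14}
$$

together with $Q[X_0]$, which is fixed by Eqs. (A4) and (A5).

At any order $k\ge1$, the light fermions alone contribute $(\kappa n)^k\Gamma_0D_k[X]$. For the Born term we find

$$
\begin{aligned}
D_k[X_0]&=\sum_{j=1}^\infty(-1)^{j+k}\binom{j+k-1}{k}\psi^{(k)}(j),\\
\psi(\sigma)&=\frac{6\,w^\sigma\sin\pi\sigma}{\pi\sigma(\sigma-2)(\sigma-3)} .
\end{aligned}\tag{15}
$$

Every $D_k[X_0]$ vanishes as $w\to0$. This is expected from the Goldstone equivalence theorem, since the width then depends only on the top Yukawa coupling.

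For the numerical results we take the inputs of Refs. [6,8]: $m_t=172.69$ GeV, $m_W=80.377$ GeV, $G_F=1.16638\times10^{-5}\ \mathrm{GeV}^{-2}$ and $\alpha_s(m_t/2)=0.1189$. Then $w=0.216635$, $\kappa=8.9978\times10^{-4}$ and $\Gamma_0X_0=1.48642$ GeV. The formulae above evaluate to

$$
\begin{aligned}
X_0&=0.87954, & D_1[X_0]&=-0.77231, & J_0&=0.09212, & D_2[X_0]&=-0.3068,\\
X_1&=-2.20289, & D_1[X_1]&=1.90416, & J_1&=0.34670, & Q[X_0]&=-0.139,
\end{aligned}
$$

so that

$$
\frac{\Gamma_f-\Gamma_0X}{\Gamma_0X_0}=\kappa\,(-8.179+13.868\,a)-24.6\,\kappa^2+\dots\tag{16}
$$

The omitted powers of $\kappa$ can be bounded at $a=0$. In that case only the semicircle contributes to Eq. (6). On it $|F_k|\le\theta^kw/(1-w)$, and the mean of $|X_0|$ is at most its root mean square, $\sqrt{14}$. Thus

$$
\Big|\sum_{k\ge3}\Gamma^{(k)}\Big|\le\Gamma_0\,\frac{\sqrt{14}\,w\,\theta^3}{(1-w)(1-\theta)}<0.12\ \mathrm{MeV}.\tag{17}
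$$

The bound is generous: Eq. (15) gives $D_3[X_0]=4.36$, which corresponds to 0.004 MeV.

We next compare with the prescription of Ref. [8], which multiplies a fixed-width convolution by $K=1.0168$. With $r=\Gamma_W/m_W$ it reads

$$
\begin{aligned}
\Gamma_{\rm BW}&=K\,\frac{\Gamma_0}{\pi}\,\mathrm{Im}\int_0^1\frac{X(x)\,dx}{x-w(1+ir)}\\
&=K\Gamma_0\Big[X+\frac r\pi\,wP'[X]-\frac{r^2}{2}w^2X''+\mathcal O(r^3)\Big].
\end{aligned}\tag{18}
$$

Three checks support the analytic results.

1. For $\Gamma_W=2.085$ GeV, the bracket in Eq. (18) with our $P'[X_0]$ and $P'[X_1]$ changes $X_0$ by $-1.54\%$ and $X_1$ by $-1.53\%$. Both values agree with Ref. [8].
2. The expansion $J_1=C_F[(\frac{25}{64}+\frac{\pi^2}{16})w+(\frac5{12}+\frac{\pi^2}{30})w^2+\dots]$ reproduces the two-loop moments in Eq. (34) of Ref. [18].
3. Equations (14) and (15) are derived on different contours and give the same value of $D_2[X_0]$.

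The fermionic content of Eq. (18) follows from the slope of $1/F$ at $y=1$:

$$
K=1+\kappa(9-3J_0),\qquad r=\pi\kappa n\big[1+\kappa(n-N_cJ)\big].
$$

With these values Eq. (18) is exact at $\mathcal O(\alpha)$, but not beyond. At $\mathcal O(\alpha\alpha_s)$ it misses the term

$$
\Gamma_f^{\alpha\alpha_s}-\Gamma_{\rm BW}^{\alpha\alpha_s}=\kappa a\,(6-3J_1)\,\Gamma_0X_0 .\tag{19}
$$

At $\mathcal O(\alpha^2)$ it gives

$$
\kappa^2\Gamma_0\Big\{18(9-3J_0)\,wP'[X_0]-\tfrac{81}{2}\pi^2w^2X_0''\Big\}=-195.6\,\kappa^2\Gamma_0 ,
$$

whereas the exact result is $-21.7\,\kappa^2\Gamma_0$. Table I collects these contributions.

| Order | Exact | Eq. (18) | Difference |
|---|---:|---:|---:|
| $\alpha$, one fermion loop | $-10.94$ | $-10.94$ | $0$ |
| $\alpha\alpha_s$, one fermion loop | $+0.70$ | $+0.45$ | $+0.25$ |
| $\alpha^2$, two fermion loops | $-0.03$ | $-0.27$ | $+0.24$ |

*Table I. Leading fermionic corrections to $\Gamma_t$ in MeV, including off-shell $W$ contributions.*

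Adding the last column to the prediction of Ref. [8] keeps its N$^3$LO QCD, bottom-mass and bosonic NLO terms. It makes the leading fermionic terms exact through $\mathcal O(\alpha\alpha_s)$ and $\mathcal O(\alpha^2)$. We obtain

$$
\Gamma_t=1.3153^{+0.003}_{-0.005}\ \mathrm{GeV},\tag{20}
$$

where the error is the QCD scale uncertainty of Ref. [8].

We close with the EW uncertainty. Of the NLO correction of 1.68%, the fermion loops contribute $\kappa(9-3J_0)=0.785\%$. Equation (9) shows that this part multiplies the QCD-corrected width. The choice between adding and multiplying therefore concerns only the bosonic remainder of 0.90%. The spread between the two options falls from 3.2 MeV to 1.7 MeV.

This spread is an estimate of the unknown bosonic $\mathcal O(\alpha\alpha_s)$ term, not a bound on it. The $\mathcal O(\alpha^2)$ terms with fewer than two fermion loops are also missing, and they may be as large as the shifts in Table I.

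## Conclusion

We have extended the top-quark width beyond NLO in the electroweak coupling. Equations (3), (5) and (8) determine all leading fermionic corrections of orders $\alpha^k$ and $\alpha^k\alpha_s$ with exact dependence on $m_W/m_t$, and their series converges. The mixed and NNLO EW terms of this class are given in closed form. They shift the N$^3$LO prediction by 0.5 MeV to 1.3153 GeV and nearly halve the ambiguity from combining QCD and EW corrections. A complete $\mathcal O(\alpha\alpha_s)$ result still requires the diagrams without closed fermion loops.

## Appendix

**Principal-value integrals.** All transforms are evaluated at $z=w$, and unmarked integrals run over $[0,1]$. Partial fractions and integration by parts give, for a polynomial $p$,

$$
\begin{aligned}
P[pf]&=p(w)P[f]+\int f\,\frac{p(x)-p(w)}{x-w}, &
P'[f]&=P[f']-\frac{f(0)}w-\frac{f(1)}{1-w},\\
P\Big[\frac fx\Big]&=\frac1w\Big(P[f]-\int\frac fx\Big), &
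P\Big[\frac f{1-x}\Big]&=\frac1{1-w}\Big(P[f]+\int\frac f{1-x}\Big).
\end{aligned}\tag{A1}
$$

The basic transforms are

$$
\begin{gathered}
P[1]=-H_0-H_1,\qquad P[\ln x]=\tfrac{\pi^2}3-H_{0,0}-H_{0,1},\\
P[\ln(1-x)]=H_{1,1}+H_{1,0}-\tfrac{\pi^2}6 .
\end{gathered}\tag{A2}
$$

Since $X(1)=0$, Eq. (A1) implies $D_1[X]=X(w)-X(0)+wP[X']$. With $X_0'=-6x(1-x)$ this gives $D_1[X_0]$. At the next order,

$$
\begin{aligned}
\frac{X_1'}{C_F}={}&-6x(1-x)B+\Big(\frac1x+3-4x^2\Big)\ln(1-x)\\
&+(3x+4x^2)\ln x+\frac52-7x+\frac92x^2 .
\end{aligned}\tag{A3}
$$

To find $P[B]$ we use $B'=\ln(1-x)/x+\ln x/(1-x)$, $B(0)=-\pi^2/3$ and $B(1)=-2\pi^2/3$. Then

$$
P'[B]=\frac{\pi^2/3+H_{1,1}+H_{1,0}}{w}+\frac{5\pi^2/6-H_{0,0}-H_{0,1}}{1-w}.
$$

As $w\to0$, $P[B]-\frac{\pi^2}3\ln w$ tends to $\int[B-B(0)]/x=-3\zeta_3$. Integrating gives $P[B]$ in Eq. (12). Applying Eqs. (A1) and (A2) to Eq. (A3), with $\int B=-\pi^2/2$ and $\int xB=-(\pi^2+1)/4$, gives $D_1[X_1]$.

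At second order in $\kappa$ we need

$$
\begin{aligned}
P[xX_0]&=wX_0P[1]+\tfrac12-\tfrac56w-2w^2+2w^3,\\
P[xX_0\ln x]&=wX_0P[\ln x]-\tfrac{19}{24}+\tfrac{19}{36}w+\tfrac52w^2-2w^3 .
\end{aligned}\tag{A4}
$$

Inserting these into Eq. (10) yields Eq. (14). The one-loop function $\Pi_0$ and its transform are

$$
\begin{aligned}
\Pi_0(x)={}&-\frac{X_0(x)\ln(1-x)}{2x^3}+\frac43-\frac1{4x}-\frac1{2x^2}=\sum_{k\ge1}\frac{3x^k}{k(k+1)(k+3)},\\
P[xX_0\Pi_0]={}&-\frac{X_0^2}{2w^2}(H_{1,1}+H_{1,0})+X_0\Big(\frac{4w}3-\frac14-\frac1{2w}\Big)P[1]\\
&+\frac{\pi^2}{12}(4w^4-12w^3+9w^2+4w-6)\\
&-\frac1{2w}+\frac{37}8-\frac7{18}w-\frac{23}3w^2+\frac{14}3w^3 .
\end{aligned}\tag{A5}
$$

The second formula follows from Eq. (A1) after separating the term $-[\ln(1-x)+x]/(2x^2)$ from the integrand.

**The $t\bar b$ loop.** Expanding Eq. (5) and integrating by parts gives $J=-\sum_{k\ge1}w^k\int\xi^k\rho'(\xi)$. With $\rho_0'=-\frac32(1-\xi^2)$ this yields $J_0$. From Eq. (4),

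$$
\begin{aligned}
\frac{2\rho_1'}{C_F}={}&-3(1-\xi^2)U+\Big(-\frac2\xi+\frac92+6\xi-\frac{17}2\xi^2\Big)\ln(1-\xi)\\
&+\Big(-\frac92-3\xi+\frac{17}2\xi^2\Big)\ln\xi-\frac{17}4+\frac\xi2+\frac{15}4\xi^2 .
\end{aligned}
$$

Define the moments

$$
h_m=-\int\xi^{m-1}\ln(1-\xi)=\frac1m\sum_{i=1}^m\frac1i,\qquad
u_m=\int\xi^{m-1}U=\frac1m\Big(\zeta_2+\sum_{i=1}^m\frac1{i^2}-h_m\Big).
$$

The coefficient of $w^k$ in $2J_1/C_F$ is then

$$
\begin{aligned}
&3(u_{k+1}-u_{k+3})-2h_k+\tfrac92h_{k+1}+6h_{k+2}-\tfrac{17}2h_{k+3}\\
&-\frac{9}{2(k+1)^2}-\frac3{(k+2)^2}+\frac{17}{2(k+3)^2}+\frac{17}{4(k+1)}-\frac1{2(k+2)}-\frac{15}{4(k+3)} .
\end{aligned}\tag{A6}
$$

The sums $\sum_{m\ge1}h_mw^m=H_{0,1}+H_{1,1}$ and $\sum_{m\ge1}u_mw^m=\zeta_2H_1+H_{1,0,1}-H_{0,1,1}$ turn this into Eq. (13).

**Arbitrary order.** For $X=X_0$ the integrand of Eq. (6) is real on the negative axis, so only the semicircle contributes. Put $y=-e^{i\varphi}/w$ and $\ell=\ln(-y)=-\ln w+i\varphi$. Complex conjugation completes the semicircle to a circle:

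$$
\Gamma^{(k)}=-\Gamma_0\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,F_k\,X_0(-e^{i\varphi}).
$$

For the light fermions $G=\kappa n\ell$. Since $|y|>1$, the expansion

$$
F_k=-(\kappa n\ell)^k\sum_{j\ge1}\binom{j+k-1}{k}(-1)^je^{-j\ell}
$$

converges uniformly. The basic integral is

$$
\int_{-\pi}^\pi\frac{d\varphi}{2\pi}\,e^{-\sigma\ell}X_0(-e^{i\varphi})
=w^\sigma\,\frac{\sin\pi\sigma}{\pi}\Big(\frac1\sigma-\frac3{\sigma-2}+\frac2{\sigma-3}\Big)=\psi(\sigma).
$$

Each factor $\ell$ acts on it as $-\partial_\sigma$, which proves Eq. (15).
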